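# Rényi entropies of two disjoint intervals in the unitary minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute $\mathrm{Tr}\,\rho_A^n$ for two disjoint intervals, for every integer $n$ and every four-point ratio, in all the diagonal unitary minimal models and in the block-diagonal $D$ series, which contains the three-state Potts model. Within the minimal series, such a formula was available only for the Ising model. We write the replica surface as a double cover of the sphere and show that its branch points are spinor fields of the coset $SO(k+1)_4/SO(k)_4$. The answer is a finite sum of traces of ratios of Gram matrices, whose entries are convergent integrals of elementary functions. For the Potts and tricritical Ising models the integrals involve at most $n$ complex variables, and all constants are evaluated. Their small $x$ expansions reproduce known OPE coefficients of the two models.

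## 1. Introduction

Consider the ground state of a conformal field theory (CFT) of central charge $c$ on the line, and let $\rho_A$ be the reduced density matrix of $A=[u_1,v_1]\cup[u_2,v_2]$. For integer $n$, its $n$th moment is a partition function on an $n$-sheeted surface $\mathcal R_{n,2}$ of genus $n-1$. It takes the form

$$
\mathrm{Tr}\,\rho_A^n=\frac{c_n^2\,\mathcal F_n(x)}{[(v_1-u_1)(v_2-u_2)(1-x)]^{\frac c6(n-\frac1n)}},\qquad x=\frac{(v_1-u_1)(v_2-u_2)}{(u_2-u_1)(v_2-v_1)}, \tag{1}
$$

with $\mathcal F_n(0)=1$. Calabrese, Cardy and Tonni expressed $\mathcal F_n$ through theta functions for the compactified boson [1] and for the Ising model [2]. Ref. [2] also gives a small $x$ expansion valid in any CFT. Grava, Kels and Tonni [3] made the Ising result algebraic, using the fact that $\mathcal R_{n,2}$ is hyperelliptic [4]. These exact results all rest on free fields.

Much less is known for the other minimal models. For $n=2$ the surface is a torus, and $\mathcal F_2$ follows from the characters. For $n\ge3$ there are truncated conformal block expansions [5, 6], and null vectors give differential equations in individual cases [7]. Chiral blocks at higher genus have contour integral representations [8, 9]. To our knowledge these have not been assembled into a normalized, single-valued answer for general $n$, and Ref. [6] records that no explicit expression is known even for $n=3$.

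In this paper we extend the Ising result of Ref. [2] to the whole diagonal series and to the block-diagonal $D$ series. We reduce $\mathcal F_n$ to a correlator of $2n$ twist fields in two copies of the CFT (Sec. 3) and compute this correlator (Sec. 4). We then specialize to the Potts and tricritical Ising models (Sec. 5) and check the results at small $x$ (Sec. 6).

Several ingredients come from earlier work. Minimal models on double covers were described by twist fields in Ref. [8]. The chiral algebra of the coset we use was identified in Refs. [10, 11]. Coset correlators were related to scalar products of current blocks by Gawędzki and Kupiainen [12], and the integral for this scalar product was proposed in Ref. [13] and established in Refs. [14, 15]. What is new here is the identification of the full twist-field correlators, including their normalization and a second topological sector, and the resulting formulas for $\mathcal F_n$.

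We take the replica partition function as the definition of the moments. We do not obtain the continuation to $n\to1$, and we do not treat the remaining modular invariants ($D_{\rm odd}$ and $E$).

## 2. Summary of results

### 2.1. Reduction to $2n$ twist fields

Put $x=\sin^2(\phi/2)$ with $0<\phi<\pi$, and let $w_1,\dots,w_{2n}$ be the points $e^{i(2\pi j\pm\phi)/n}$. Let $\tau$ be the twist field that exchanges two copies of the CFT, normalized by $\langle\tau(w)\tau(0)\rangle=|w|^{-c/4}$. In any CFT,

$$
\mathcal F_n(x)=\Big(\frac{2\sin\phi}{n}\Big)^{nc/4}G,\qquad G=\langle\tau(w_1)\cdots\tau(w_{2n})\rangle . \tag{2}
$$

The map $x\to1-x$ rotates the set of points by $\pi/n$, so it leaves $\mathcal F_n$ invariant. We determine $G$ at arbitrary points. This also gives $\mathrm{Tr}\,\rho_A^2$ for any number of intervals.

### 2.2. Result for the minimal series

Write $c=1-6/[(k+2)(k+3)]$. We use the current algebras $so(N)$ at level 4, with $N=k$ and $N=k+1$. Weights are written in an orthonormal basis $e_1,e_2,\dots$, and we set $\kappa=N+2$ and $\omega=4e_1$. Recall that $so(3)_4=su(2)_8$ and $so(4)_4=su(2)_4\oplus su(2)_4$.

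Place representations $V_{\lambda_i}$ at the points $w_i$. A *block* with outgoing weight $\nu$ is a linear form $\psi$ on $\bigotimes_iV_{\lambda_i}$, supported on vectors of weight $\nu$, such that [16]

$$
\psi\circ\sum_if^{(i)}_\alpha=0\quad(\alpha\text{ simple}),\qquad \psi\circ\Big(\sum_iw_if^{(i)}_\theta\Big)^{\ell+1-(\nu,\theta^\vee)}=0 . \tag{3}
$$

Here $f_\alpha$ are the Chevalley lowering operators, while $\theta$ and $\ell$ are the highest root and the level of each simple factor.

Write $\sum_i\lambda_i-\nu=\sum_\alpha M_\alpha\alpha$, and introduce $M_\alpha$ variables $t_a$ of type $\alpha_a=\alpha$ for each simple root. With $f_a=f_{\alpha_a}$ and unit highest weight vectors $v_\lambda$, define the Schechtman–Varchenko function [17]

$$
\Omega_\psi(t)=\sum\psi\Big(\bigotimes_i\frac{f_{a_1}\cdots f_{a_r}v_{\lambda_i}}{(t_{a_1}-t_{a_2})\cdots(t_{a_{r-1}}-t_{a_r})(t_{a_r}-w_i)}\Big). \tag{4}
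$$

The sum runs over all ways of distributing the variables into ordered, possibly empty, lists $(a_1,\dots,a_r)$, one for each $i$. The scalar product of blocks is the convergent integral

$$
(\psi,\psi')_N=\frac1{\prod_\alpha M_\alpha!}\int\prod_ad^2t_a\;\overline{\Omega_\psi}\,\Omega_{\psi'}\prod_{p<q}|\xi_p-\xi_q|^{-2(\mu_p,\mu_q)/\kappa}. \tag{5}
$$

The points $\xi_p$ are the $w_i$ and the $t_a$, and they carry charges $\mu_p=\lambda_i$ and $\mu_p=-\alpha_a$ respectively.

One of $so(k)$ and $so(k+1)$ has two spinors $S_\pm$, and the other has a single spinor $S$. Given signs $\epsilon=(\epsilon_1,\dots,\epsilon_{2n})$, place $S_{\epsilon_i}$ at $w_i$ for the former algebra and $S$ for the latter. Choose any basis $\psi_A$ of the $so(k+1)$ blocks with outgoing weight $\nu\in\{0,\omega\}$. Their restrictions $\psi_A|$ are $so(k)$ blocks, and we set

$$
Q^\nu_\epsilon=\mathrm{tr}\,(H^{-1}H'),\qquad H_{AB}=(\psi_A,\psi_B)_{k+1},\qquad H'_{AB}=(\psi_A|,\psi_B|)_k . \tag{6}
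$$

Our main result is that, for the diagonal model with any $k\ge3$,

$$
\boxed{\;G=b^{-n}\sum_{\epsilon}\big(Q^0_\epsilon+\beta\,Q^\omega_\epsilon\big)\;} \tag{7}
$$

For the $D$-series model with $k\equiv0,3\pmod 4$, only one choice of signs contributes:

$$
G=(b/2)^{-n}\big(Q^0_{+\cdots+}+\beta\,Q^\omega_{+\cdots+}\big). \tag{8}
$$

The positive constants $b$ and $\beta$ depend only on $k$, and are given by the same integrals with two points $w_1=0$, $w_2=1$. Namely, $b=\sum_{\epsilon_1,\epsilon_2}Q^0_{\epsilon_1\epsilon_2}$, and $\beta^2$ is the trace (6) with $V_\omega$ at both points and $\nu=0$.

### 2.3. The Potts and tricritical Ising models

These cases involve only $su(2)$ blocks of $2n$ spins $\frac12$. For outgoing spin $j$ there are $M=n-j$ variables, and

$$
\Omega_\psi=\sum_{i_1,\dots,i_M\ {\rm distinct}}\frac{\psi(|i_1\dots i_M\rangle)}{\prod_a(t_a-w_{i_a})},
$$

where $|i_1\dots i_M\rangle$ has the listed spins down. With $\gamma(y)=\Gamma(y)/\Gamma(1-y)$ and $w_{ij}=w_i-w_j$, put

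$$
H_\kappa(\psi,\psi')=\frac{\prod_{i<j}|w_{ij}|^{-1/\kappa}}{M!}\int\prod_a\frac{\gamma(2/\kappa)\,d^2t_a}{\pi\gamma(1/\kappa)^2}\;\overline{\Omega_\psi}\,\Omega_{\psi'}\,\frac{\prod_{a,i}|t_a-w_i|^{2/\kappa}}{\prod_{a<a'}|t_a-t_{a'}|^{4/\kappa}} . \tag{9}
$$

For the **three-state Potts model**,

$$
\boxed{\;\mathcal F_n(x)=\Big(\frac{2\sin\phi}{n}\Big)^{n/5}\mathrm{tr}\,\big(H_6^{-1}H_{10}\big)\;} \tag{10}
$$

Both matrices are taken on the singlets obeying $\psi\circ(\sum_iw_if^{(i)})^5=0$. This space has dimension $(3^{n-1}+1)/2$, and the condition is empty for $n\le4$.

For the **tricritical Ising model** ($k=2$),

$$
\mathcal F_n(x)=\frac1{2^n}\Big(\frac{2\sin\phi}{n}\Big)^{\frac{7n}{40}}\sum_{0\le m\le n/4}g_m\sum_{\sum\epsilon_i=8m}\ \prod_{i<j}|w_{ij}|^{-\epsilon_i\epsilon_j/8}\sum_A\big|\psi_A(Y_m|\epsilon\rangle)\big|^2 . \tag{11}
$$

Here $|\epsilon\rangle$ is the state with spins $\epsilon_i/2$. The $\psi_A$ form an $H_{10}$-orthonormal basis of the level 8 blocks, with $j=0$ for even $m$ and $j=4$ for odd $m$. The operator $Y_m$ is the product of $(\sum_iw_i^pf^{(i)})^8/8!$ over the positive integers $p=m-1,m-3,\dots$, so that $Y_0=Y_1=1$. The weights are $g_0=1$, $g_m=2$ for even $m>0$, and $g_m=2\beta$ for odd $m$, with

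$$
\beta=2^{9/5}\,\gamma(2/5)^3/\gamma(1/5).
$$

## 3. The replica surface as a double cover

Move the end points to $0,x,1,\infty$. Then $\mathcal R_{n,2}$ is the curve

$$
w^n=y(z),\qquad y(z)=\frac{z(1-z)}{z-x}. \tag{12}
$$

This equation is quadratic in $z$, with discriminant $w^{2n}-2w^n\cos\phi+1$. The surface is therefore a double cover of the $w$ sphere, branched at the points of Sec. 2.1 [3, 4]. Thus $\mathrm{Tr}\,\rho_A^n$ and $G$ differ only by a Weyl anomaly, which we now compute.

The $x$ derivative of the logarithm of either quantity is given by residues of $\langle T\rangle$ at its own branch points. Adding a holomorphic quadratic differential to $\langle T\rangle$ changes both derivatives by the same amount, because both describe the same change of complex structure. To find their difference, we may therefore replace $\langle T\rangle$ by any regular stress tensor. We choose

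$$
T_0(w)=\frac c{32}\Big[\partial_w\log\frac{w^n-e^{i\phi}}{w^n-e^{-i\phi}}\Big]^2 . \tag{13}
$$

It has the double poles $\frac c{32}(w-w_i)^{-2}$ required for regularity on the cover, and it decays at least as $w^{-4}$.

Assign the signs $\epsilon_i=\pm1$ to the roots of $w^n=e^{\pm i\phi}$. The residues of (13), summed over the two sheets, integrate to

$$
G_0=\prod_{i<j}|w_{ij}|^{c\,\epsilon_i\epsilon_j/4}=\Big(\frac n{2\sin\phi}\Big)^{nc/4}.
$$

Next we transform $T_0$ to the coordinate $z$. The numbers $e^{\pm i\phi}$ are the critical values of the degree two map $y(z)$. Hence the argument of the logarithm in (13) equals $\zeta(z)^2$ for a Möbius map $\zeta$. It follows that $T_0(w)(dw/dz)^2=\frac c8(\partial_z\log\zeta)^2$, which cancels the Schwarzian $\frac c{12}\{y,z\}=-\frac c8(\partial_z\log\zeta)^2$. Only the Schwarzian of $w=y^{1/n}$ remains:

$$
T_0(z)=\frac c{24}\Big(1-\frac1{n^2}\Big)(\partial_z\log y)^2 .
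$$

Its residue at $z=x$, summed over the $n$ sheets, integrates to $|x(1-x)|^{-\frac c6(n-1/n)}$. This is the prefactor in (1), so $\mathcal F_n$ is a constant multiple of $G/G_0$.

As $x\to0$ the points $w_i$ merge in pairs of size $2\phi/n$, and $G/G_0\to1$. The constant is therefore one, and (2) follows.

## 4. The twist field of the minimal models

### 4.1. The scalar product

A block $\psi$ extends to a solution $\Psi$ of the Knizhnik–Zamolodchikov equations, that is, to a combination of products of chiral vertex operators. The function (4) is its matrix element with the currents $f_a(t_a)$ inserted. Appendix A establishes two properties.

**(a)** The integral (5) converges and is positive definite. The scalar product of two solutions does not depend on the $w_i$.

**(b)** If the output of $\Psi_1$ is sewn into an entry of $\Psi_2$, the resulting block has norm $\|\Psi_1\|\,\|\Psi_2\|$. Blocks sewn through different representations are orthogonal.

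The integral is also manifestly invariant under permutations of the points and under symmetries of the Dynkin diagram.

For $N=2$ we use the rational boson whose charge $\mu\in\frac12\mathbb Z$ is defined modulo 8, with conformal weight $\mu^2/8$ and $\omega=4$. Its blocks $\prod w_{ij}^{\mu_i\mu_j/4}$ are assigned unit norm, so that (a) and (b) are immediate.

### 4.2. Branching rules

Take $4N$ Majorana fermions $\eta^a_i$, with $a=1,\dots,4$ and $i=1,\dots,N$. Their Neveu–Schwarz Fock space decomposes under $su(2)_N\oplus su(2)_N\oplus so(N)_4$ as

$$
\bigoplus_{r_1+r_2\ {\rm even}}K_N(r_1)\otimes K_N(r_2)\otimes B_N(r_1,r_2). \tag{14}
$$

Here $K_N(r)$ has spin $r/2$, and each $B_N$ is a sum of $so(N)_4$ modules $L_\lambda$. We need three facts from level-rank duality [18] (see also [19]); for $N=2$ they follow by bosonization.

- Every non-spinor module occurs in (14).
- $B_N(0,0)\cong B_N(N,N)\cong L_0\oplus L_\omega$.
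- $L_0$ occurs in no other $B_N(r_1,r_2)$.

Two reflections will be useful. The first, $s:\eta^4_i\to-\eta^4_i$, commutes with $so(N)$ and exchanges the two $su(2)$ algebras. On $B_N(0,0)$ it is $+1$ on $L_0$ and $-1$ on $L_\omega$, because $L_\omega$ is generated by $\prod_a(\eta^a_1+i\eta^a_2)$.

The second, $P:\eta^a_1\to-\eta^a_1$, commutes with both $su(2)$ algebras. It is $-1$ on the lowest state of $B_N(N,N)$, which is $\prod_i(\eta^1_i+i\eta^2_i)$.

The Fock space for $N=k+1$ is the product of those for $N=k$ and $N=1$. Applying the Goddard–Kent–Olive decomposition [20] to each $su(2)$ gives

$$
B_{k+1}(q_1,q_2)=\bigoplus_{r_1+r_2\ {\rm even}}B_k(r_1,r_2)\otimes M_{r_1q_1}\otimes M_{r_2q_2}, \tag{15}
$$

where $M_{rq}$ is the Virasoro module with Kac labels $(r+1,q+1)$. The vacuum is $\mathbf 1=M_{00}=M_{k,k+1}$, and $J=M_{k0}$ is the simple current of weight $k(k+1)/4$. The reflection $s$ exchanges the two Virasoro algebras.

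Let primes refer to $so(k)$, and write $L_\lambda=\bigoplus_\mu L'_\mu\otimes W_{\lambda\mu}$. We draw three conclusions.

**(i) The chiral algebra.** Take $q_1=q_2=0$ in (15), select $L'_0$, and keep the $s$-even part. This gives

$$
\mathcal W\equiv W_{00}=\mathcal W_0\oplus\mathcal W_1,\qquad \mathcal W_0=(\mathbf 1\otimes\mathbf 1)^s,\qquad \mathcal W_1=(J\otimes J)^s,
$$

in agreement with Refs. [10, 11]. The reflection $P$ is $+1$ on $\mathcal W_0$ and $-1$ on $\mathcal W_1$.

**(ii) Spinor modules.** The simple current $L_\omega$ has monodromy $-1$ around every spinor module. Such a module therefore belongs to an $s$-twisted module of $B_{k+1}(0,0)$, and hence of $\mathbf 1\otimes\mathbf 1$.

The twisted modules of $\mathbf 1\otimes\mathbf 1$ have lowest weights $c/16+h/2$, where $h$ runs over the Kac table. The value $c/16$ belongs only to the bare twist field [21].

The spinor of $so(N)_4$ has weight $N(N-1)/[16(N+2)]$. The ground states of the two coset modules $W_{\rm spinor,\,spinor}$ therefore have weight

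$$
\frac{k(k+1)}{16(k+3)}-\frac{k(k-1)}{16(k+2)}=\frac{k(k+5)}{16(k+2)(k+3)}=\frac c{16}. \tag{16}
$$

So each of them generates the bare twist module of $\mathcal W_0$. The reflection $P$ exchanges the two.

**(iii) States of weight zero.** By (ii), there are none for spinor $\lambda$. For other $\lambda$, both Virasoro factors in (15) must be the vacuum. Since $r_1+r_2$ and $q_1+q_2$ are both even, this forces $q_1=q_2\in\{0,k+1\}$, and hence $\lambda\in\{0,\omega\}$.

The part of $B_{k+1}(0,0)$ with coset weight zero is $B_k(0,0)=L'_0\oplus L'_\omega$. Comparing $s$-parities, there are exactly two states of weight zero, one in $W_{00}$ and one in $W_{\omega\omega}$.

### 4.3. The coset as a local theory

For given incoming and outgoing labels, choose orthonormal bases $\Psi_A$ and $\Psi'_B$ of solutions for the two current algebras. Restriction gives

$$
\Psi_A=\sum_B\Psi'_B\otimes\mathcal K_{AB}, \tag{17}
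$$

where the $\mathcal K_{AB}$ are blocks of $\mathcal W$. Following Ref. [12], take the fields to be $\bigoplus_{\lambda,\mu} W_{\lambda\mu}\otimes\overline{W}_{\lambda\mu}$, and define their operator products by $\sum_{A,B}\mathcal K_{AB}\otimes\overline{\mathcal K}_{AB}$.

This sum does not depend on the orthonormal bases. By (a), it is single valued and symmetric. By (b), sewing orthonormal bases gives an orthonormal basis in every channel, so the product is associative. The two-point function is nondegenerate, since the two-point blocks of $so(k+1)$ are nondegenerate pairings.

By (iii), this algebra has two fields of dimension zero: the identity, and a field $I$ with labels $(\omega,\omega)$. The fusion rule $\omega\times\omega=0$ gives $I^2=\beta^2$, with $\beta$ as defined in Sec. 2.2. There are thus two vacua. We select the one with $I=\beta>0$ and call the resulting theory $\mathcal T$.

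The holomorphic fields of $\mathcal T$ come from $W_{00}$ and $W_{\omega\omega}$. Multiplication by $I$ identifies these two sets, so they form one copy of $\mathcal W$.

Let $\chi_\pm$ be the two spinless fields built on the ground states in (ii). In a product of these fields, the coefficient of the identity or of $I$ is $\sum_{A,B}|\mathcal K_{AB}|^2=\sum_A\|\psi_A|\|_k^2$, with outgoing weight $0$ or $\omega$ respectively. This is the trace (6), and therefore

$$
\langle\chi_{\epsilon_1}(w_1)\cdots\chi_{\epsilon_{2n}}(w_{2n})\rangle_{\mathcal T}=Q^0_\epsilon+\beta\,Q^\omega_\epsilon . \tag{18}
$$

### 4.4. Positive theories are unique

Matching chiral algebras and weights does not by itself identify correlators. We need a uniqueness statement.

By a *theory over* a rational chiral algebra $\mathcal A$ we mean a local, associative operator algebra on the sphere, with a unique vacuum and a nondegenerate two-point function. We require its holomorphic and antiholomorphic fields to be exactly $\mathcal A$ and $\overline{\mathcal A}$.

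In such a theory each irreducible module occurs at most once, and those which occur are closed under fusion. Moreover, the OPE coefficients pair the left and right three-point blocks nondegenerately. This is the naturality theorem of Ref. [22], proved in categorical form in Theorem 3.6 of Ref. [23].

We call the theory *positive* if each module $X$ is paired with $\overline X$, and the fields can be normalized so that all correlators are non-negative Hermitian forms in the blocks.

*Two positive theories over $\mathcal A$ have the same correlators for the fields they share, up to a positive rescaling of each field.*

To see this, note that the OPE coefficients of each theory define a positive definite scalar product on every space of three-point blocks $X\times Y\to Z$. Associativity says that the fusing matrices are unitary for it. The ratio $R^Z_{XY}$ of the two scalar products is thus a positive matrix that commutes with fusing.

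Consequently $\log R$ is a first-order deformation of the tensor structure of the identity functor. Ocneanu rigidity (Theorem 2.27 of Ref. [24]) states that every such deformation of a fusion category is trivial. This means $\log R^Z_{XY}=a_X+a_Y-a_Z$, which is a rescaling of the fields. The underlying idea, that positive autoequivalences are trivial, is that of Ref. [25].

We also note a consequence of the definition. Suppose a positive theory has a $\mathbb Z_2$ symmetry that acts in the same way on both chiralities. Then its invariant fields form a positive theory over the invariant subalgebra. Indeed, for each irreducible module $X$ of that subalgebra, take the field in $X\otimes\overline X$ plus its image. The correlators of these fields are sums of non-negative forms.

### 4.5. The $A$ and $D$ series

The theory $\mathcal T$ is positive. Each irreducible $X\subset W_{\lambda\mu}$ gives a field in $X\otimes\overline X$ with a nonzero two-point function. Since $\beta>0$, the correlators of these fields are sums of terms $\mathcal K\otimes\overline{\mathcal K}$ with positive coefficients.

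The reflection $P$ acts on each current algebra by an inner or a diagram automorphism, so it preserves (5). Acting on both chiralities, it fixes $I$ and is a symmetry of $\mathcal T$. By (i) and (ii), its invariant fields form a positive theory over $\mathcal W_0$, in which the bare twist module is carried by $\chi_++\chi_-$.

Now take two copies of the diagonal minimal model, and orbifold by their exchange. This is also a theory over $\mathcal W_0$. Its correlators are sums of correlators of the diagonal model on double covers of the sphere. These are sums of squared moduli of blocks, so the theory is positive. By Sec. 4.4,

$$
\tau=b^{-1/2}(\chi_++\chi_-),
$$

where the factor is fixed by the two-point function. Together with (18), this gives (7).

For $k\equiv0,3\pmod4$, the $D$ model is the diagonal theory of the extended algebra $\mathbf 1\oplus J$. It has a symmetry $C:J\to-J$, which for the Potts model is charge conjugation. In the exchange orbifold of two copies, keep the fields invariant under $C\otimes C$. They include $\tau$ and form a positive theory.

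The chiral algebra of this theory extends $\mathcal W_0$ by one of the two simple currents contained in $J\otimes J$. These two differ by the $s$-odd part of $\mathbf 1\otimes\mathbf 1$, which has monodromy $-1$ around the bare twist module. Only one of them is therefore local with respect to that module. Since $\mathcal W_1$ is local with respect to it, the chiral algebra is $\mathcal W$.

A $\mathbb Z_2$ simple current extension has at most two irreducible modules containing a given module of the subalgebra. The fields $\chi_\pm$ supply two, and these are inequivalent because no module occurs twice in $\mathcal T$. Hence $\tau$ is a multiple of $\chi_+$ or of $\chi_-$. The two have the same correlators, by the symmetry $P$. Normalizing the two-point function gives (8).

## 5. The Potts and tricritical Ising models

The number of integrations in (5) is linear in the weights. A constant multiplying each $d^2t_a$ therefore cancels from (7) and (8), and we may use the measure of (9).

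Write $\gamma_r=\gamma(r/\kappa)$. Let $\Lambda_\kappa(m)$ be the squared norm of the two-point block of spin $m/2$, normalized as a unitary pairing. For points at $0$ and $1$ we have $|\Omega|=m!\prod_a|t_a(1-t_a)|^{-1}$. The complex Selberg integral [26] then gives

$$
\Lambda_\kappa(m)=m!\int\prod_{a=1}^m\frac{\gamma_2\,d^2t_a}{\pi\gamma_1^2}\,|t_a(1-t_a)|^{\frac{2m}\kappa-2}\prod_{a<a'}|t_a-t_{a'}|^{-\frac4\kappa}=\frac{\gamma_2^m}{\gamma_1^{m-1}\gamma_{m+1}} . \tag{19}
$$

In particular $\Lambda_\kappa(1)=1$, so $b=2$ in both models. We shall use $\gamma(y)\gamma(1-y)=1$ and the following consequences of the duplication formula:

$$
\gamma(\tfrac16)=2^{1/3}\gamma(\tfrac13)^2,\qquad \gamma(\tfrac1{10})=2^{3/5}\gamma(\tfrac15)\gamma(\tfrac25),\qquad \gamma(\tfrac3{10})=2^{-1/5}\gamma(\tfrac15)/\gamma(\tfrac25). \tag{20}
$$

The Potts model is the $D$ model at $k=3$. The spinor $S_+$ is a doublet of one $su(2)_4$ factor and a singlet of the other. The weight $\omega$ has spin 2 for both factors, so $Q^\omega_{+\cdots+}=0$. The remaining term of (8) compares $su(2)_4$, where $\kappa=6$, with $su(2)_8$, where $\kappa=10$. This is (10).

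The tricritical Ising model has $k=2$, and the coset is the $\mathbb Z_8$ parafermion theory $su(2)_8/u(1)$. Section 4 applies, but the $u(1)$ charge is conserved only modulo 8. The total charge $\frac12\sum_i\epsilon_i$ can thus be any $4m$, with even $m$ belonging to $L_0$ and odd $m$ to $L_\omega$.

The corresponding outgoing state is the extremal vector $|m\rangle$ of charge $4m$ and weight $2m^2$. For $m=0,1$ it is the highest weight vector. The higher unit vectors are

$$
|m\rangle=\frac1{8!}\,(J^+_{1-m})^8\,|m-2\rangle ,
$$

because $|m-2\rangle$ is the lowest state of a spin 4 multiplet of the $su(2)$ generated by the current modes $J^+_{1-m}$ and $J^-_{m-1}$.

By the Ward identity, $J^-_p$ acts on the spins as $\sum_iw_i^pf^{(i)}$, which produces $Y_m$. Dividing by the $u(1)$ block $\prod w_{ij}^{\epsilon_i\epsilon_j/16}$ gives the product in (11). Negative $m$ contribute equally, by $P$. Finally, (19) and (20) give

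$$
\beta=\Lambda_{10}(8)^{-1/2}=\gamma_1^3/\gamma_2^4=2^{9/5}\gamma(\tfrac25)^3/\gamma(\tfrac15),
$$

which completes the derivation of (11).

## 6. The Ising case and the small $x$ expansion

### 6.1. The Ising model

The formula can also be read at $k=1$, where there are no integrals and no second term. Equation (7) becomes

$$
G=2^{-n}\sum_{\sum\epsilon_i=0}\ \prod_{i<j}|w_{ij}|^{\epsilon_i\epsilon_j/8}.
$$

With (2), this is exactly the algebraic form [3] of the theta function formula of Ref. [2].

### 6.2. The Potts model

Put $X=x/4n^2$ and $s_{jl}=|\sin(\pi(j-l)/n)|$. As $x\to0$, the $w_i$ form $n$ pairs of size $\delta\simeq8\sqrt X$, centred at the $n$th roots of unity.

Let $\chi_m$ be the coset field with spin $m/2$ for both algebras, so that $\tau=\chi_1$. The channel in which the spins add needs no integration, and hence

$$
\tau\times\tau=\delta^{-1/5}\big(1+\delta^{4/15}\chi_2+\cdots\big).
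$$

By (19) and (20), $\Lambda_6(2)=2^{-1/3}$ and $\Lambda_{10}(2)=2^{-2/5}$. The two-point coefficient of $\chi_2$ is their ratio $\Lambda_{10}(2)/\Lambda_6(2)=2^{-1/15}$.

By (b), the squared norm of the three-point block of spin one is $\Lambda_\kappa(2)$ times the single integral

$$
\int\frac{\gamma_2\,d^2t}{\pi\gamma_1^2}\,|t(1-t)|^{4/\kappa-2}=\frac{\gamma_2^3}{\gamma_1^2\gamma_4},
$$

up to a factor independent of $\kappa$. The product is $1/2$ for $\kappa=6$ and $2^{-8/5}\mathcal C^2$ for $\kappa=10$, where $\mathcal C^2=\gamma(1/5)/\gamma(2/5)^3$. The three-point coefficient of $\chi_2$ is therefore $2^{-3/5}\mathcal C^2$. Collecting the terms,

$$
\mathcal F_n=1+2X^{4/15}\sum_{j<l}s_{jl}^{-8/15}+2\,\mathcal C^2X^{2/5}\sum_{j<l<p}(s_{jl}s_{lp}s_{jp})^{-4/15}+O(x^{8/15}). \tag{21}
$$

This is what the short-interval expansion of Ref. [2] requires for two spin fields $\sigma,\sigma^\dagger$ of dimension $2/15$. The constant $\mathcal C$, which was not an input, is the known Potts OPE coefficient $C_{\sigma\sigma\sigma}$ [27].

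### 6.3. The tricritical Ising model

Now let $\chi_{\pm m}$ have spin $m/2$ and charge $\pm m/2$, so that $\tau=(\chi_1+\chi_{-1})/\sqrt2$. Then

$$
\tau\times\tau=\delta^{-7/40}\big(1+\delta^{3/20}O+\cdots\big),\qquad O=\tfrac12(\chi_2+\chi_{-2}).
$$

The two-point coefficient of $O$ is $1/[2\Lambda_{10}(2)]=2^{-3/5}$, which gives

$$
\mathcal F_n=1+X^{3/20}\sum_{j<l}s_{jl}^{-3/10}+O(x^{3/10}).
$$

This agrees with Ref. [2] for a single spin field of dimension $3/40$.

The terms with $m\ne0$ in (11) first appear at $n=4$, through $\langle OOOO\rangle$. The product $O\times O$ contains $\frac14(\chi_4+\chi_{-4})$. The $m=0$ terms give $\langle\chi_4\chi_{-4}\rangle$ the coefficient $1/\Lambda_{10}(4)=\beta$, and the $m=1$ terms give $\langle\chi_4\chi_4\rangle$ the coefficient $\beta$. Relative to the identity, this exchange therefore has coefficient

$$
2^{6/5}\,\beta/4=2\,\gamma(2/5)^3/\gamma(1/5).
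$$

According to Ref. [2], $\langle OOOO\rangle$ is proportional to the square of the four-spin function. The coefficient must then be $2C^2_{\sigma\sigma\varepsilon}$, from the exchange of the energy field in either copy. The known value [28] is indeed $C^2_{\sigma\sigma\varepsilon}=\gamma(2/5)^3/\gamma(1/5)$. Without the second sector we would have found half of it, so this checks the term proportional to $\beta$ at genus three.

## Appendix A. Convergence and sewing of the scalar product

The estimates below follow Refs. [14, 15]. We include them because we need a nonzero outgoing weight and the sewing limit.

For $so(4)$ the integral factorizes, so we may take the algebra to be simple. We normalize long roots to have squared length 2, so that $\kappa=\ell+h^\vee$. The squared norm is the integral of $|\varpi|^2$, where

$$
\varpi=\Omega\prod_{p<q}(\xi_p-\xi_q)^{-(\mu_p,\mu_q)/\kappa}\prod_adt_a .
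$$

Let $\rho$ be the Weyl vector and put $h(\mu)=(\mu,\mu+2\rho)/2\kappa$. This vanishes when $-\mu$ is a simple root. If a cluster of total charge $\mu$ is shrunk by a factor $\varepsilon$, the product over pairs scales as $\varepsilon^{\sum h(\mu_p)-h(\mu)}$.

**Clusters containing some $w_i$.** Suppose their vertex operators fuse to $L_\lambda$. The cluster then creates a state of weight $\mu$ in $L_\lambda$. The dimension of each current cancels against its $dt_a$, so the component at grade $d$ contributes to $\varpi$ at order $\varepsilon^E$, with

$$
E=h(\lambda)+d-h(\mu). \tag{A.1}
$$

In terms of affine weights, $2\kappa E=|\hat\lambda+\hat\rho|^2-|\hat\mu+\hat\rho|^2$. For weights of an integrable module this is non-negative, and it vanishes only at the highest weight (Proposition 11.4 of Ref. [29]).

Thus $E>0$ when some $t_a$ approach one $w_i$. The same holds when some $t_a$ go to infinity, which is equivalent to shrinking all the other points.

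**Clusters of two or more $t_a$ only.** Here $\lambda=0$. The exponent is $E-1$, because the centre of the cluster is not scaled. If $d=1$, then $-\mu$ is a positive root that is not simple, so $h(\mu)<0$ and $E>1$.

For $d\ge2$, integrability gives $\frac12(\mu,\mu)\le\ell d$. Also $\frac12(\mu,\mu)\le d^2$, since $\mu$ is a sum of at most $d$ roots. Suppose that $E\le1$. As $(\mu,\rho)<0$, this implies $\frac12(\mu,\mu)>\kappa(d-1)$. Since $\kappa\ge\ell+2$, the first bound then gives $\ell>2(d-1)$, and so $\kappa>2d$. Hence $\frac12(\mu,\mu)>2d(d-1)\ge d^2$, contradicting the second bound.

**Convergence and positivity.** In the stable compactification of the configuration space, the clusters correspond to boundary divisors $u_D=0$ with normal crossings. Locally, $\varpi$ is $\prod_Du_D^{E_D}$ times a holomorphic function times a logarithmic volume form. At fixed $w_i$ all the exponents $E_D$ are positive, so the integral converges. It is positive definite because iterated residues of $\Omega_\psi$ recover $\psi$.

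**Sewing.** Sew $\Psi_1$, with outgoing weight $\lambda$, into $\Psi_2$, and shrink the points of $\Psi_1$ by $\varepsilon$. Locally, $\varepsilon$ is the product of the $u_D$ for the clusters formed by these points together with some of the $t_a$.

By (A.1), all exponents are positive except on the divisors where the cluster has charge exactly $\lambda$. No two of these meet, since nested clusters have different charges.

In a chart meeting none of them, the integral tends to zero with $\varepsilon$. In a chart meeting one of them, we eliminate its coordinate in favour of $\varepsilon$, and dominated convergence gives the integral over that divisor. There only the state $v_\lambda$ propagates, and $\varpi$ is the product of the forms of $\Psi_1$ and $\Psi_2$.

If $\Psi_1$ has $M'_\alpha$ variables of type $\alpha$, there are $\prod_\alpha\binom{M_\alpha}{M'_\alpha}$ such divisors. This supplies the required factorials in (5), so

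$$
\lim_{\varepsilon\to0}\|\Psi_2\circ\Psi_1\|^2=\|\Psi_1\|^2\,\|\Psi_2\|^2 . \tag{A.2}
$$

For two blocks sewn through different $\lambda$, the sum of their exponents is positive on every divisor. Their scalar product therefore tends to zero.

**Independence of the positions.** For $\nu=0$, the norm of a solution does not depend on the $w_i$, by Theorem 1.1 of Ref. [15]. For general $\nu$, sew $\Psi_1$ into the two-point block of $\nu$ and its conjugate. The sewn block has constant norm, so (A.2) shows that $\|\Psi_1\|$ is constant too. This completes (a). The limits just computed are then equalities at every $\varepsilon$, which is (b).
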